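\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rc}{\mathrm{Rc}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Stability under supercritical Ricci bounds]{Stability of the Positive Mass and Torus Rigidity Theorems Under Supercritical Integral Ricci Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allen, Bryden and Kazaras proved stability of the three-dimensional positive mass and torus rigidity theorems under an isoperimetric bound and an $L^3$ bound on Ricci curvature. We find how far the exponent can be lowered when closeness is measured by the distance function. Given a Sobolev inequality, an $L^p$ bound on the negative part of the Ricci curvature suffices for every $p>1$. No set is removed, and the error in the distances is of order $\sqrt{m\log(1/m)}$, where $m$ is the mass. Both the range of $p$ and the rate are optimal, and the Sobolev inequality can be omitted exactly when $p>\frac32$. The same estimate holds for $3$-tori. In dimensions $n\ge4$, under isoperimetric and volume growth bounds, the sharp range is $p>\frac{n-1}{2}$.
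\end{abstract}

\maketitle

\section{Introduction}

The theory of $n$-manifolds with curvature bounded in $L^p$ concerns exponents $p>\frac n2$. In that range one has the comparison theorems of Petersen-Wei \cite{PW}, the Sobolev inequalities of Dai-Wei-Zhang \cite{DWZ}, and the compactness theorems surveyed in \cite{Pet}. For $p<\frac n2$ the bound is supercritical: it deteriorates under blow-up, and it permits arbitrary geometry and topology at small scales. Distances, however, are computed along curves, and the Newtonian potential of an $L^p$ function is locally integrable along lines as soon as $p>\frac{n-1}2$. In this paper we show that this smaller exponent is the threshold for Gromov-Hausdorff stability of the positive mass theorem.

By Schoen-Yau \cite{SY} and Witten \cite{W}, an asymptotically flat $3$-manifold with non-negative scalar curvature has non-negative mass, and only $\R^3$ has mass zero. Brendle-Wang \cite{BW} treat all dimensions. Dong-Song \cite{DS1} proved the stability conjecture of Huisken-Ilmanen \cite{HI}, and Wang-Zhang \cite{WZ} extended it to all dimensions. These theorems remove a set of small boundary area and measure lengths in what remains. They do not control the distance function of the manifold itself, which can be changed drastically by wells \cite{LS} or by the drawstrings of Kazaras-Xu \cite{KX1,KX2}. Such control has been obtained from curvature bounds. Kazaras-Khuri-Lee \cite{KKL}, and Bryden-Xie \cite{BX} for spin manifolds, assume a pointwise lower Ricci bound. Allen-Bryden-Kazaras \cite[Theorem 1.5]{ABK} obtain H\"older closeness in dimension $3$ from $\|\Rc\|_{L^3}\le\kappa$, uniform asymptotics, and an isoperimetric bound on metric balls. Dong-Song \cite{DS2} obtain bi-Lipschitz closeness in dimension $3$ from a two-sided $L^p$ curvature bound alone, for $p>\frac32$. All of these curvature hypotheses are subcritical.

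Throughout, an \emph{asymptotically flat} $n$-manifold is complete, connected, oriented, without boundary, and has one end. On this end $\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})$ for $k\le2$ and some $\tau>\frac{n-2}2$, and the scalar curvature $R_g$ is integrable. No uniformity of the asymptotics is assumed. As in \cite{ABK}, our starting point in dimension $3$ is the following inequality.

\begin{thm}[Bray-Kazaras-Khuri-Stern \cite{BKKS}; see {\cite[Theorem 1.1]{ABK}}]\label{t:BKKS}
Let $(M^3,g)$ be asymptotically flat with mass $m$ and no spherical classes in $H_2(M;\Z)$. Let $U=(u^1,u^2,u^3)$ consist of harmonic functions asymptotic to the coordinates. Then, for each $i$,
\begin{equation}\label{e:BKKS}
\int_M\frac{|\nabla^2u^i|^2}{|\nabla u^i|}+R_g|\nabla u^i|\le16\pi m.
\end{equation}
\end{thm}

Let $V\ge0$ be the smallest function such that $\Rc\ge-Vg$. Our curvature hypothesis is the one-sided bound
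\begin{equation}\label{e:curv}
\|(V-\kappa)_+\|_{L^p(M)}\le\kappa .
\end{equation}
It holds if $\Rc\ge-\kappa g$ or if $\|\Rc\|_{L^p}\le\kappa$.

\begin{defn}
For $p\ge1$ and $\kappa>0$, let $\mathcal M(p,\kappa)$ be the family of asymptotically flat $3$-manifolds such that
\begin{enumerate}
\item $H_2(M;\Z)$ has no spherical classes,
\item $R_g\ge0$,
\item the bound \eqref{e:curv} holds.
\end{enumerate}
Let $\mathcal M(p,\kappa,S)$ consist of those members with $\|f\|_{L^6}^2\le S\|\nabla f\|_{L^2}^2$ for all $f\in C_c^\infty(M)$.
\end{defn}

The isoperimetric hypothesis of \cite{ABK} implies this Sobolev inequality \cite[Section 3]{ABK}, so the class studied there is contained in some $\mathcal M(3,\kappa,S)$. Our main result is the following.

\begin{thm}\label{t:mass}
Given $p>1$ and $\kappa,S>0$, there are $\delta,C>0$ with the following property. If $(M,g)\in\mathcal M(p,\kappa,S)$ has mass $0<m\le\delta$, then $U:M\to\R^3$ is onto, and for all $x,y\in M$,
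\begin{equation}\label{e:main}
\Big|\,|U(x)-U(y)|-d(x,y)\Big|\le C\sqrt{mD\log(D/m)},\qquad D=1+d(x,y).
\end{equation}
In particular, every unit ball of $M$ is within Gromov-Hausdorff distance $C\sqrt{m\log(1/m)}$ of the Euclidean unit ball. If $p>\frac32$, the same holds on $\mathcal M(p,\kappa)$, with $\delta$ and $C$ depending only on $p$ and $\kappa$.
\end{thm}

For two-sided bounds with $p>\frac32$, our estimates also give back the H\"older conclusion of \cite{ABK}; see Remark \ref{r:holder}. The next theorem shows that Theorem \ref{t:mass} is sharp. Call an $n$-manifold \emph{$\eta$-distorted} if it contains four points, at mutual distances at most $4n$, such that every map of these points into Euclidean space changes one of their distances by at least $\eta$.

\begin{thm}\label{t:sharp}
There are sequences of asymptotically flat $n$-manifolds with $R_g\ge0$ and mass $m\to0$ of each of the following kinds. In (1) and (2) they are uniformly bi-Lipschitz to $\R^n$.
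\begin{enumerate}
\item For $n=3$: they satisfy $|\Rc|\le1$ and $\|\Rc\|_{L^p}\le C(p)$ for all $p>1$, and they are $c\sqrt{m\log(1/m)}$-distorted.
\item For each $n\ge3$: they satisfy $\|(|\Rc|-1)_+\|_{L^{(n-1)/2}}\le C$, and they are $c$-distorted for a fixed $c>0$.
\item For $n=3$ and $1<p\le\frac32$: they lie in a fixed $\mathcal M(p,\kappa,S)$ and are not homeomorphic to $\R^3$.
\item For $n=3$ and $1<p\le\frac32$: they lie in a fixed $\mathcal M(p,\kappa)$ and contain unit balls converging to an interval.
\end{enumerate}
\end{thm}

Thus the rate is optimal, and stability fails at $p=1$. For $p\le\frac32$, no conclusion involving a diffeomorphism is possible, and the Sobolev hypothesis cannot be dropped.

We turn to the torus rigidity theorem. Here stability is known under the $L^3$ hypotheses of \cite[Theorem 1.11]{ABK}, under pointwise lower Ricci bounds by Honda-Ketterer-Mondello-Perales-Rigoni \cite{HKMPR} and Bryden-Xie \cite{BX}, and after excision by Bryden-Chen \cite{BC}. The role of \eqref{e:BKKS} is played by Stern's inequality.

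\begin{thm}[Stern \cite{St}]\label{t:Stern}
If $u$ is a non-constant harmonic map from a closed oriented $3$-manifold to the circle, then
\[
\int_M\frac{|\nabla du|^2}{|du|}+R_g|du|\le4\pi\int\chi(u^{-1}(\theta))\,d\theta .
\]
\end{thm}

For an $n$-dimensional domain $B$, let $IN(B)$ be the infimum of $|\Sigma|/\min(|B'|,|B''|)^{(n-1)/n}$ over hypersurfaces $\Sigma$ dividing $B$ into parts $B'$ and $B''$. Write $R_g^-$ for the negative part of $R_g$.

\begin{thm}\label{t:torus}
Given $p>1$ and $\kappa,\Lambda>0$, there are $\delta,C>0$ with the following property. Let $(M^3,g)$ be closed, connected and oriented, with unit volume and $IN(M)\ge\Lambda$, and assume \eqref{e:curv}. Suppose that $H_2(M;\Z)$ has no spherical classes, and that the cup product of three classes in $H^1(M;\Z)$ generates $H^3(M;\Z)$. If $\|R_g^-\|_{L^{3/2}}\le m$ with $0<m\le\delta$, then there are a flat torus $T$ and a degree one map $U:M\to T$ such that
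\[
|d_T(U(x),U(y))-d(x,y)|\le C\sqrt{m\log(1/m)}\qquad\text{for all }x,y\in M.
\]
\end{thm}

Since $R_g^-\le3V$, for $p>\frac32$ it is enough that $\|R_g^-\|_{L^1}$ be small, as in \cite{ABK}. Our last result concerns higher dimensions. It needs no spin or homological hypothesis.

\begin{thm}\label{t:high}
Let $n\ge4$, $p>\frac{n-1}2$ and $\kappa,\Lambda>0$. Let $(M_i^n,g_i)$ be asymptotically flat, with $R_{g_i}\ge0$ and masses tending to zero, and assume \eqref{e:curv}. Suppose that $IN(B)\ge\Lambda$ for all metric balls $B$, and that $|B_r(x)|\le\Lambda^{-1}r^n$ for all $x$ and $r\le1$. Then, for any $x_i\in M_i$, the spaces $(M_i,d_{g_i},x_i)$ converge to $\R^n$ in the pointed Gromov-Hausdorff sense.
\end{thm}

Manifolds uniformly bi-Lipschitz to $\R^n$ satisfy the isoperimetric and volume hypotheses \cite[Section 9]{HK}. So the exponent is sharp, by Theorem \ref{t:sharp}(2). Theorem \ref{t:high} is less complete than Theorem \ref{t:mass}. It gives no rate, and we do not know whether the upper volume bound, which is automatic for $p>\frac n2$, is needed for smaller $p$. It also relies on the preprints \cite{BW,WZ}, which the three-dimensional results do not use.

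The paper is organized as follows. Section \ref{s:back} collects background material. Section \ref{s:int} contains the main new estimates. Under a supercritical bound, $dU$ need not be uniformly bounded. We show instead that $U$ maps the region where $dU$ is large to a set of small one-dimensional Hausdorff content, and that the excess of $\|dU\|^{1/2}$ over $1$ has small integral along every minimizing geodesic. Section \ref{s:dist} turns these facts into distance estimates. Theorems \ref{t:mass}, \ref{t:torus}, \ref{t:high} and \ref{t:sharp} are proved in Sections \ref{s:mass}, \ref{s:torus}, \ref{s:high} and \ref{s:ex}, respectively.

\section{Background}\label{s:back}

We write $|A|$ for volume or area, $\|\cdot\|_s$ for the $L^s$ norm, and $p'=\frac p{p-1}$. Constants $C,c>0$ depend only on the fixed parameters of the statement at hand. We begin with standard consequences of the Sobolev inequality; see \cite[Chapters 3 and 4]{SC}.

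\begin{lem}\label{l:heat}
Let $M^n$ be complete, with $\|f\|^2_{2n/(n-2)}\le S\|\nabla f\|_2^2$ for all $f\in C_c^\infty(M)$. Then, for all $r,t>0$, the volumes of balls and the heat kernel satisfy
\[
|B_r(x)|\ge cr^n,\qquad H_t(x,y)\le Ct^{-n/2}e^{-d(x,y)^2/5t}.
\]
In particular, the Green's function is at most $Cd(x,y)^{2-n}$. Suppose instead that $M^3$ is closed and connected, with $\frac12\le|M|\le2$ and $\|f-\fint f\|_6^2\le S\|\nabla f\|_2^2$ for all $f$. Then $\operatorname{diam}M\le C$, and the two displayed bounds hold for $r,t$ in any fixed bounded interval.
\end{lem}

The next lemma is a trace inequality for smoothed geodesics. It is the source of the logarithm in \eqref{e:main}.

\begin{lem}\label{l:trace}
Let $M^3$ be as in Lemma \ref{l:heat}, and let $D\ge1$, with $D\le C$ in the closed case. Let $\gamma$ be a minimizing geodesic of length at most $D$, and put $\phi_t(x)=\int_\gamma H_t(x,\cdot)$. For $0<t\le D^2/2$ we have $\|\phi_t\|_1\le D$, $\|\phi_t\|_\infty\le C/t$, and
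\begin{equation}\label{e:trace}
\int f^2\phi_t\le C\log(D^2/t)\left(\|\nabla f\|_2^2+\|f\|_6^2\right)
\end{equation}
for every locally Lipschitz $f\ge0$ tending to zero at infinity.
\end{lem}

\begin{proof}
The $L^1$ bound is clear. If $\gamma(s_0)$ is the point of $\gamma$ closest to $x$, then $d(x,\gamma(s))\ge|s-s_0|/2$. The Gaussian bound therefore gives $\phi_t\le C/t$ for $t\le D^2$. By interpolation, $\|\phi_{D^2}\|_{3/2}\le C$. Choose $A=C\log(D^2/t)$ so that $h=A+\int_t^{D^2}\phi_s\,ds$ takes values in $[A,2A]$. Since $-\Delta h=\phi_t-\phi_{D^2}$, for compactly supported $f$ we have
\[
\int f^2\,\frac{\phi_t-\phi_{D^2}}h=\int\langle\nabla(f^2/h),\nabla h\rangle\le\int|\nabla f|^2 .
\]
Hence $\int f^2\phi_t\le2A\|\nabla f\|_2^2+2\|f\|_6^2\|\phi_{D^2}\|_{3/2}$. In general, apply this to $(f-\epsilon)_+$ and let $\epsilon\to0$.
\end{proof}

For a harmonic function $u$ on an $n$-manifold, put $s=|\nabla u|$. The Bochner formula and the refined Kato inequality give $s\Delta s\ge\frac1{n-1}|\nabla s|^2-Vs^2$ where $s>0$. Equivalently,
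\begin{equation}\label{e:bochner}
\Delta|\nabla u|^\beta\ge-\beta V|\nabla u|^\beta,\qquad\beta=\tfrac{n-2}{n-1}.
\end{equation}

We will often use that few segments meet a small hypersurface.

\begin{lem}\label{l:seg}
Let $T$ be $\R^n$ or a flat torus. Let $\Sigma\subset T$ be the image of a compact $(n-1)$-manifold under a smooth map, with area at most $P$ counting multiplicity. For each $h\in\R^n$, the set of $z\in T$ such that $[z,z+h]$ meets $\Sigma$ has volume at most $|h|P$. Consequently, if $\varepsilon$ is less than the injectivity radius of $T$ and $a,b\in\R^n$, the pairs $(z,z')\in B_\varepsilon(a)\times B_\varepsilon(b)$ whose segment meets $\Sigma$ in $T$ have measure at most $C(|a-b|+\varepsilon)\varepsilon^nP$.
\end{lem}

\begin{proof}
The first set is the image of $\Sigma\times[0,1]$ under $(y,s)\mapsto y-sh$. For the second statement, integrate over $h=z'-z\in B_{2\varepsilon}(b-a)$.
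\end{proof}

Finally, we recall the excision theorem. It is used only for the last sentence of Theorem \ref{t:mass} and for Theorem \ref{t:high}.

\begin{thm}[Dong-Song \cite{DS1} for $n=3$; Wang-Zhang {\cite[Theorem 1.2]{WZ}}]\label{t:excise}
Given $n\ge3$ and $\epsilon>0$, there is $\delta>0$ with the following property. If $(M^n,g)$ is asymptotically flat with $R_g\ge0$ and mass at most $\delta$, then there is a closed connected region $E\subset M$ with smooth boundary, bounded complement, and $|\partial E|\le\epsilon$. Moreover, there is an orientation preserving diffeomorphism $\Phi$ from $E$ onto a closed region of $\R^n$ with bounded complement, such that $|\Phi^*g_{\mathbb E}-g|_g\le\epsilon$.
\end{thm}

For $n=3$, see also the summary in \cite[Section 2.2]{DS2}. The statement in \cite{WZ} assumes harmonic asymptotics and positive mass. The form above follows because $g$ is a uniform limit of metrics with $R\ge0$ that are harmonically flat near infinity and whose masses converge to that of $g$ \cite[Chapter 3]{Lee}. An approximating metric of mass zero is flat, and then one takes $E=M$.

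\section{Integral Estimates For Harmonic Maps}\label{s:int}

In this section and the next we treat the asymptotically flat and toroidal cases together. Let $T$ be $\R^3$ or a flat $3$-torus, and let $U:M^3\to T$ be harmonic, with local components $u^i$. With $\|dU\|$ the operator norm, define
\[
v=\|dU\|^{1/2},\qquad w=(v-1)_+,\qquad Q=\big(\langle\nabla u^i,\nabla u^j\rangle\big),\qquad q=\min\big(|Q-I|,\tfrac12\big).
\]
On $\{q<\frac12\}$ the map $U$ is a local diffeomorphism with bounded distortion, and its local inverses increase lengths by a factor of at most $1+q$.

\begin{lem}\label{l:point}
On $\{v>0\}$ the function $v$ is locally Lipschitz, and $\Delta v\ge-\frac12Vv$ weakly. Moreover, almost everywhere,
\[
|\nabla w|^2+|\nabla q|^2\le C\sum_i\frac{|\nabla^2u^i|^2}{|\nabla u^i|}.
\]
\end{lem}

\begin{proof}
We have $v=\max_{|a|=1}v_a$, where $v_a=|a\cdot dU|^{1/2}$. Near a point with $v>0$, only those $v_a$ which are bounded away from zero contribute. They are smooth with bounded gradients, and $\Delta v_a\ge-\frac12Vv$ by \eqref{e:bochner}. These inequalities pass to the maximum. Also $|\nabla v|^2\le|\nabla^2U|^2/4\|dU\|$, and $|\nabla u^i|\le\|dU\|$. Finally, on $\{q<\frac12\}$ we have $\|dU\|\le2$ and $|\nabla Q|\le C|\nabla^2U|$.
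\end{proof}

\begin{defn}\label{d:ctrl}
Let $p>1$, $K\ge1$ and $0<m<1$. We call $U$ \emph{$(p,K,m)$-controlled} if $\|(V-K)_+\|_p\le K$,
\begin{equation}\label{e:energy}
\|\nabla w\|_2^2+\|w\|_6^2+\|\nabla q\|_2^2+\|q\|_6^2\le Km,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item $M$ is asymptotically flat with Sobolev constant $S\le K$, $T=\R^3$, and $U$ is asymptotic to the coordinates.
\item $M$ is closed, connected and oriented, $|M|=1$, and $\|f-\fint f\|_6^2\le K\|\nabla f\|_2^2$ for all $f$. The torus $T$ has injectivity radius at least $1/K$, the degree of $U$ is one, and $\|\det dU-1\|_1\le K\sqrt m$.
\end{enumerate}
\end{defn}

In case (1), $w$ and $q$ tend to zero at infinity. Also $U$ is proper and of degree one, and points far out in $\R^3$ have a single preimage. In case (2), $|T|=1+O(\sqrt m)$, so $T$ ranges over a compact family of flat tori. In both cases $U$ is onto.

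For the rest of this section and the next, $U$ is $(p,K,m)$-controlled and $m$ is small in terms of $p$ and $K$. We first estimate $w$ along geodesics. The term $Vv$ in Lemma \ref{l:point} is not controlled where $v$ is large, so we truncate at a height which grows as the scale decreases.

\begin{prop}\label{p:geo}
If $\gamma$ is a minimizing geodesic of length $D-1$, then $\int_\gamma w\le C\sqrt{mD\log(D/m)}$.
\end{prop}

\begin{proof}
The function $f=(w-m/D)_+$ has compact support, satisfies $\Delta f\ge-V(1+f)$ weakly, and has $\int_\gamma w\le m+\int_\gamma f$. For $\lambda\ge1$ put $\Xi_\lambda(s)=\lambda(1-e^{-s/\lambda})$. For $s\ge0$,
\[
\Xi_\lambda\le s,\qquad 0\le(1+s)\Xi_\lambda'\le2\lambda,\qquad\Xi_\lambda''\ge-\frac1\lambda,\qquad0\le\partial_\lambda\Xi_\lambda\le\frac{s^2}{\lambda^2}.
\]
Hence $\Delta\,\Xi_\lambda(f)\ge-2\lambda V-\lambda^{-1}|\nabla f|^2$ weakly.

Let $t_0=(m/D)^{p'}$. For $0<t\le t_0$, set
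\[
\lambda(t)=(t_0/t)^{1/(2p')},\qquad I(t)=\int\Xi_{\lambda(t)}(f)\,\phi_t .
\]
By Lemma \ref{l:trace}, $\int V\phi_t\le KD+K\|\phi_t\|_{p'}\le CDt^{-1/p}$. Using that lemma again, with \eqref{e:energy} and $|\lambda'|\le\lambda/t$, we find
\[
-I'(t)\le2\lambda\int V\phi_t+\frac1\lambda\int|\nabla f|^2\phi_t+\frac1{t\lambda}\int f^2\phi_t
\le C\lambda Dt^{-1/p}+\frac{Cm}{t\lambda}\log\frac{D^2}t .
\]
Since $\frac1{2p'}+\frac1p<1$, the right side is integrable on $(0,t_0)$. Its integral is at most
\[
CDt_0^{1/p'}+Cm\log(D^2/t_0)\le Cm\log(D/m).
\]
As $t\to0$ we have $\Xi_{\lambda(t)}(f)\to f$ uniformly, so $I(t)\to\int_\gamma f$. Finally, Cauchy-Schwarz and \eqref{e:trace} give $I(t_0)\le\int f\phi_{t_0}\le C\sqrt{mD\log(D/m)}$. The result follows because $m\log(D/m)\le D$.
\end{proof}

This does not yet bound the length of $U\circ\gamma$, which involves $v^2$. The next proposition handles the region where $v$ is large. Its proof is a De Giorgi iteration with cutoff functions pulled back from the target. The estimates for truncations are modelled on those for equations with measure data, as in \cite{KM}.

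\begin{prop}\label{p:content}
The set $U(\{v>3\})$ is covered by balls in $T$ whose radii sum to at most $C\sqrt m$.
\end{prop}

\begin{proof}
Put $\vartheta=\sqrt m$ and $r_j=2^{-j}/(2K)$. Let $\sigma$ be the push-forward under $U$ of the measure with density
\[
\vartheta^{-1}|\nabla w|^2+m(V-K)_+^p .
\]
Its total mass is at most $C\sqrt m$. Call $z\in T$ \emph{good} if $\sigma(B_r(z))\le r$ for all $r\le r_0$. By the Vitali covering lemma, the remaining points are covered by balls whose radii sum to at most $5\sigma(T)$. It therefore suffices to show that $v\le3$ on $U^{-1}(z)$ when $z$ is good.

Let $k_0=2$ and $k_{j+1}=k_j+d_j$, where $d_j=\frac12(j+1)^{-2}$. Thus $k_j<3$. Define
\[
A_j=\{v>k_j\}\cap U^{-1}(B_{r_j}(z)),\qquad Y_j=r_j^{-3}\int_{A_j}v^6,\qquad Z_j=r_j^{-3}\int_{A_j}v^5 .
\]
Then $r_j^{-3}|A_j|\le Z_j\le Y_j$, and $Y_0\le Cm^3\le\vartheta$ by \eqref{e:energy}. Functions supported in $\{v\ge2\}$ satisfy $\|f\|_6\le C\|\nabla f\|_2$ in both cases of Definition \ref{d:ctrl}, because this set has volume at most $Cm^3$.

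\emph{Step 1: a truncated energy estimate.} Fix $j$ and assume $Y_j\le\vartheta$. Write $r=r_j$, $k=k_j$ and $f=(v-k)_+$. Let $\eta$ be the pull-back under $U$ of a standard cutoff function which equals $1$ on $B_{r/2}(z)$ and is supported in $B_r(z)$. Since $U$ is harmonic,
\[
|\nabla\eta|\le Cv^2/r,\qquad|\Delta\eta^2|\le Cv^4/r^2 .
\]
Since $z$ is good and $|A_j|\le r^3$,
\[
\int_{A_j}|\nabla v|^2\le\vartheta r,\qquad
\frac1r\int_{A_j}V\le Kr^2+\frac1r\Big(\frac rm\Big)^{1/p}r^{3/p'}\le\frac Cm\,r^{2/p'} .
\]
Let $\lambda>0$ and $\Theta\ge6$. Put $\psi(t)=\min((t-k)_+,\lambda)\,\chi(t/\Theta)$, where $\chi$ equals $1$ on $[0,1]$, vanishes on $[2,\infty)$, and is linear in between. For almost every $t>k$,
\[
\psi'(t)\ge\mathbf 1_{(k,k+\lambda)}(t)-3\lambda/\Theta .
\]
Indeed, either $\lambda\le\Theta/2$, in which case $\chi(t/\Theta)=1$ on $(k,k+\lambda)$, or else $1<2\lambda/\Theta$. The primitive $\hat\psi(t)=\int_0^t\psi$ vanishes for $t\le k$ and is at most $\lambda t$. Testing $\Delta v\ge-\frac12Vv$ against $\eta^2\psi(v)$ and integrating the cross term by parts gives
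\[
\int\eta^2\psi'(v)|\nabla v|^2\le\int\hat\psi(v)\,\Delta\eta^2+\frac12\int Vv\,\psi(v)\eta^2\le C\lambda rZ_j+\lambda\Theta\int_{A_j}V .
\]
Put $b=2^{-1/p'}\in(\frac12,1)$ and take $\Theta=6b^{-j}$. We obtain, for every $\lambda>0$,
\begin{equation}\label{e:trunc}
\int_{\{0<f<\lambda\}}\eta^2|\nabla v|^2\le C\lambda rF_j,\qquad F_j:=Z_j+m^{-1}b^j .
\end{equation}

\emph{Step 2: the recursion.} Apply the Sobolev inequality to $\eta f$ and to $\eta\min(f,\lambda)$. Using $f\le v$, $\min(f,\lambda)^2\le\lambda v$ and \eqref{e:trunc}, we get
\[
\|\eta f\|_6^2\le Cr(\vartheta+Y_j)\le Cr\vartheta,\qquad\|\eta\min(f,\lambda)\|_6^2\le C\lambda rF_j .
\]
On $B'=U^{-1}(B_{r/2}(z))$ we have $\eta=1$, so
\[
|B'\cap\{f>\lambda\}|\le Cr^3\min\big(F_j^3\lambda^{-3},\,\vartheta^3\lambda^{-6}\big).
\]
Multiply by $\lambda^4$ and integrate, splitting at $\lambda=\vartheta/F_j$. This gives $\int_{B'}f^5\le Cr^3F_j\vartheta^2$. Now $A_{j+1}=B'\cap\{f>d_j\}$ and $v\le3+f$. Therefore
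\begin{equation}\label{e:rec}
Y_{j+1}\le C\min\big(d_j^{-3}F_j^3,\,d_j^{-6}\vartheta^3\big)+C\vartheta^3,\qquad Z_{j+1}\le Cd_j^{-3}F_j^3+C\vartheta^2F_j .
\end{equation}

\emph{Step 3: iteration.} Let $j_0=\lceil2p'\log_2(1/m)\rceil$, so that $b^{j_0}\le m^2$. For small $m$, the quantity $j_0^{12}\vartheta^2$ is as small as we wish. If $j<j_0$ and $Y_j\le\vartheta$, then \eqref{e:rec} gives $Y_{j+1}\le Cj_0^{12}\vartheta^3\le\vartheta$. Thus $Z_{j_0}\le Y_{j_0}\le\vartheta$.

Suppose now that $j\ge j_0$, $Y_j\le\vartheta$ and $Z_j\le\vartheta b^{j-j_0}$. Then $F_j\le2\vartheta b^{j-j_0}$. Since $(j+1)^6b^{2(j-j_0)}\le Cj_0^6$, the recursion gives
\[
Y_{j+1}\le Cj_0^6\vartheta^3\le\vartheta,\qquad Z_{j+1}\le Cj_0^6\vartheta^3b^{j-j_0}\le\vartheta b^{j+1-j_0}.
\]
By induction, $r_j^{-3}|A_j|\to0$. If some $x\in U^{-1}(z)$ had $v(x)>3$, then by continuity every $A_j$ would contain $B_{\epsilon r_j}(x)$ for a fixed $\epsilon>0$. This is a contradiction.
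\end{proof}

\section{Distance Estimates}\label{s:dist}

The previous section will show that $U$ almost does not increase distances. For the reverse inequality we lift segments from $T$. The use of a small level set of $q$ for this purpose follows Dong-Song \cite{DS1}.

\begin{lem}\label{l:lift}
There is a set $\Sigma\subset T$ as in Lemma \ref{l:seg} with $P\le Cm^2$, a union $G$ of components of $T\setminus\Sigma$, and a smooth map $\Psi:G\to\{q<\frac14\}$, such that
\[
U\circ\Psi=\mathrm{id},\qquad|M\setminus\Psi(G)|\le Cm^3 .
\]
Moreover, $q\circ\Psi$ extends to a locally Lipschitz function $\tilde q:T\to[0,\frac14]$, tending to zero at infinity, with $\|\nabla\tilde q\|_2^2+\|\tilde q\|_6^2\le Cm$.
\end{lem}

\begin{proof}
By \eqref{e:energy}, $|\{q\ge\frac18\}|\le Cm^3$ and $\int_{\{q\ge1/8\}}|\nabla q|\le Cm^2$. The coarea formula and Sard's theorem give a regular value $t\in(\frac18,\frac14)$ such that $\Omega=\{q<t\}$ has $|\partial\Omega|\le Cm^2$. Put
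\[
\Sigma=U(\partial\Omega),\qquad N(z)=\#\big(U^{-1}(z)\cap\Omega\big).
\]
Since $U$ is proper, $U|_\Omega$ is a finite covering over each component of $T\setminus\Sigma$. The Jacobian has constant sign on each component of $\Omega$. So Stokes' theorem gives $|\int_TN\,d\xi|\le C|\partial\Omega|\sup|\xi|$ for compactly supported $2$-forms $\xi$. That is, $N$ has total variation at most $Cm^2$.

By the Sobolev inequality on $T$, there is an integer $k$ with $\int|N-k|\le\int|N-k|^{3/2}\le Cm^3$. In case (1) of Definition \ref{d:ctrl}, $k=1$ because $N=1$ near infinity. In case (2), $k=1$ because both $|T|$ and $\int_TN=\int_\Omega|\det dU|$ equal $1+O(\sqrt m)$. Let $G=\{N=1\}\setminus\Sigma$, and let $\Psi$ be the inverse of $U|_\Omega$ over $G$. Then $|\Omega\setminus\Psi(G)|\le C\int_{\{N\ge2\}}N\le Cm^3$.

Finally, let $\tilde q(z)=\min(t,\min_{U^{-1}(z)}q)$. Each fibre meets $\overline\Omega$ in a finite set. By properness, $\tilde q$ is locally the minimum of $t$ and finitely many functions $q\circ\Psi_l$, where the $\Psi_l$ are local inverses of $U$. The required bounds follow from the area formula, \eqref{e:energy}, and $|\{N=0\}|\le Cm^3$.
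\end{proof}

\begin{thm}\label{t:dist}
If $U$ is $(p,K,m)$-controlled and $m\le\delta(p,K)$, then for all $x,y\in M$,
\[
|d_T(U(x),U(y))-d(x,y)|\le C(p,K)\sqrt{mD\log(D/m)},\qquad D=1+d(x,y).
\]
\end{thm}

\begin{proof}
Write $L=d_T(U(x),U(y))$, and let $\gamma$ be a unit speed minimizing geodesic from $x$ to $y$. The function $\ell(s)=d_T(U(x),U(\gamma(s)))$ is Lipschitz, has $|\ell'|\le v^2\circ\gamma$, and takes every value in $[0,L]$. By Proposition \ref{p:content}, the values it takes at times when $v\circ\gamma>3$ form a set of measure at most $C\sqrt m$. Hence
\begin{equation}\label{e:noshort}
L\le C\sqrt m+\int_{\gamma\cap\{v\le3\}}v^2 .
\end{equation}
Since $v^2\le1+4w$ when $v\le3$, Proposition \ref{p:geo} gives the required upper bound for $L$. We also note that $L\le9d(x,y)+C\sqrt m$ for any two points.

For the other direction, let $\varepsilon=\sqrt{mD}$ and
\[
X=U\big(B_\varepsilon(x)\cap\Psi(G)\big),\qquad Y=U\big(B_\varepsilon(y)\cap\Psi(G)\big).
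\]
Lemmas \ref{l:heat} and \ref{l:lift} give $|X|,|Y|\ge c\varepsilon^3$. Choose lifts $a,b\in\R^3$ of $U(x),U(y)$ with $|a-b|=L\le CD$. By the bound just noted, we may regard $X$ and $Y$ as subsets of $B_{C\varepsilon}(a)$ and $B_{C\varepsilon}(b)$. By Lemma \ref{l:seg}, the pairs in $X\times Y$ whose segment meets $\Sigma$ have measure at most $CD\varepsilon^3m^2\le C\sqrt m\,\varepsilon^6$. So the remaining pairs $(z,z')$ have measure at least $c\varepsilon^6$. For each of them the segment lies in $G$, and its image under $\Psi$ shows that
\[
d(x,y)\le L+C\varepsilon+\int_{[z,z']}\tilde q .
\]
Average over these pairs. To estimate the integral of $\tilde q((1-s)z+sz')$, change variables in $z$ if $s\le\frac12$, and in $z'$ otherwise. The average of the last term is then at most
\[
C(L+\varepsilon)\int_0^1\fint_{B_{C\varepsilon}(a+s(b-a))}\tilde q\;ds\le C\varepsilon+C\int_T\tilde q\,\phi_{\varepsilon^2}.
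\]
Here $\phi_t$ is formed from the heat kernel of $T$ and the minimizing geodesic $[a,b]$, and we used that this kernel is at least the Euclidean Gaussian. By Cauchy-Schwarz and Lemma \ref{l:trace} on $T$, the last integral is at most $C\sqrt{mD\log(D/m)}$.
\end{proof}

\section{Mass Estimates}\label{s:mass}

We first show that the Sobolev inequality is automatic in the subcritical range. The volume estimate below is a variant of the classical argument with geodesics used in \cite{DWZ}. The propagation from infinity is similar to the one used in \cite{DS2} for two-sided bounds.

\begin{prop}\label{p:sob}
Given $p>\frac32$ and $\kappa>0$, there are $\delta,S>0$ such that every member of $\mathcal M(p,\kappa)$ with mass at most $\delta$ lies in $\mathcal M(p,\kappa,S)$.
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{PW}, $|B_r(x)|\le Cr^3$ for $r\le1$. Hence $\int_{B_1(x)}V^p\le C$. Let $\mathcal A(r,\theta)$ be the volume density in polar coordinates about $x$, extended by zero past the cut locus, and let $\psi=(\partial_r\log\mathcal A-2/r)_+$. By \cite[Lemma 2.2]{PW}, $\int_{B_1(x)}\psi^{2p}\le C\int_{B_1(x)}V^p$. Since $2p>3$, H\"older's inequality gives
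\[
\int_{B_\rho(x)}\psi r^{-2}\le\omega(\rho):=C\rho^{1-3/(2p)}\qquad\text{for }\rho\le1.
\]
For $s\le t\le\rho$ we have
\[
t^{-2}\mathcal A(t,\theta)\le s^{-2}\mathcal A(s,\theta)+\int_0^\rho\psi\mathcal Ar^{-2}\,dr.
\]
Integrating this inequality yields
\begin{equation}\label{e:vol}
\frac{|B_\rho(x)|}{\rho^3}\le\frac{|B_s(x)|}{s^3}+\omega(\rho),\qquad
\frac{3|B_\rho(x)\setminus A|}{\rho^3}\le\int_{\partial A\cap B_\rho(x)}r^{-2}+\omega(\rho).
\end{equation}
In the second estimate, $A$ is a bounded smooth open set containing $x$, and $s$ is taken to be the first time at which the ray meets $\partial A$.

Let $c_0=\frac1{100}$ and $\nu=c_0/54$. Fix $R\le\frac13$ with $\omega(3R)\le\nu$, and put
\[
A'=\{x\in A:|B_{3R}(x)\setminus A|\ge c_0R^3/2\}.
\]
For $x\in A'$, \eqref{e:vol} gives $\int_{\partial A\cap B_1(x)}r^{-2}\ge2\nu$. The upper volume bound gives $\int_{A'\cap B_1(y)}d(y,\cdot)^{-2}\le C|A'|^{1/3}$ for each $y$. Integrating over $x\in A'$, we conclude that
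\begin{equation}\label{e:iso}
|A'|\le C|\partial A|^{3/2}.
\end{equation}

Now take $E$ and $\Phi$ from Theorem \ref{t:excise}, with $\epsilon$ small in terms of $p$ and $\kappa$. Put $Z=M\setminus E$ and
\[
\mathcal G=\{x\in M:|B_R(x)\cap E|\ge c_0R^3\}.
\]
Let $x\in E$. If at least half of the segments $[\Phi(x),\Phi(x)+h]$ with $|h|<R/2$ miss $\Phi(\partial E)$, then lifting them shows that $x\in\mathcal G$. By Lemma \ref{l:seg}, $|E\setminus\mathcal G|\le C\epsilon$. Every point of $Z$ within distance $2R$ of $\mathcal G$ lies in $Z'$, and $|Z'|\le C\epsilon^{3/2}$ by \eqref{e:iso}.

Suppose that $d(x,\mathcal G)\le R$. Then $|B_{3R}(x)|\ge c_0R^3$, so \eqref{e:vol} gives $|B_{R/2}(x)|\ge\nu(R/2)^3$. For small $\epsilon$, this ball cannot be contained in $Z'\cup(E\setminus\mathcal G)$, and hence it meets $\mathcal G$. Thus $d(\cdot,\mathcal G)$ omits the interval $(R/2,R]$. Since $M$ is connected, $d(\cdot,\mathcal G)\le R/2$ everywhere. It follows that $|Z|\le C\epsilon^{3/2}$, and that $|B_{3R}(x)|\ge c_0R^3$ for all $x$.

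If $|A|\le c_0R^3/2$, then $A'=A$, and \eqref{e:iso} gives $|A|\le C|\partial A|^{3/2}$. For larger $A$, apply the Euclidean isoperimetric inequality to $\Phi(A\cap E)$. This gives $|A|\le C(|\partial A|+\epsilon)^{3/2}$, and for small $\epsilon$ the error is absorbed. So $M$ satisfies a uniform isoperimetric inequality, which implies the Sobolev inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mass}]
Theorem \ref{t:BKKS} and Lemma \ref{l:point} give $\|\nabla w\|_2^2+\|\nabla q\|_2^2\le Cm$. Both functions tend to zero at infinity, so the Sobolev inequality gives \eqref{e:energy}. Hence $U$ is $(p,K,m)$-controlled with $K=K(\kappa,S)$, and \eqref{e:main} is Theorem \ref{t:dist}. The statement about balls follows since $U$ is onto. The last statement follows from Proposition \ref{p:sob}.
\end{proof}

\begin{rmrk}\label{r:holder}
Suppose that $p>\frac32$ and $\|\Rc\|_p\le\kappa$. The lower volume bound then gives harmonic charts of uniform size in which $g$ is bounded in $W^{2,p}$ \cite[Theorem 5.4]{Pet}. Elliptic estimates and \eqref{e:energy} bound $Q$ in $C^{0,\gamma}$ for every $\gamma<\min(1,2-\frac3p)$. Interpolation with $\|q\|_6^2\le Cm$ makes $Q-I$ small in each of these norms. Hence $U$ is a proper local diffeomorphism, and so a diffeomorphism. This recovers \cite[Theorem 1.5]{ABK}. We claim no novelty for this two-sided case; compare \cite{DS2}.
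\end{rmrk}

\section{Estimates of Harmonic Maps to the Torus}\label{s:torus}

It remains to produce a controlled map on a closed manifold. The harmonic forms must be normalized without a compactness theorem, and the target must be shown not to degenerate.

\begin{proof}[Proof of Theorem \ref{t:torus}]
The bound on $IN(M)$ gives $\|f-\fint f\|_6\le C\|\nabla f\|_2$ \cite[Section 3]{ABK}. Let $\mathcal H$ be the three-dimensional space spanned by the harmonic representatives of the given classes.

A component of a regular level set of a circle-valued harmonic map $u$ pairs nontrivially with $*du$, so it is not a sphere. Theorem \ref{t:Stern} therefore gives
\[
\int\frac{|\nabla\alpha|^2}{|\alpha|}\le\int R_g^-|\alpha|
\]
for $\alpha\in\mathcal H$ with integral periods. By scaling and Fatou's lemma, this holds for all $\alpha\in\mathcal H\setminus\{0\}$. If $\|\alpha\|_2=1$ and $f=|\alpha|^{1/2}$, we obtain $\|f-\fint f\|_6^2\le C\|\nabla f\|_2^2\le Cm\|f\|_6^2$. Since $\|f\|_4=1$, for small $m$ this implies
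\begin{equation}\label{e:forms}
\big\||\alpha|^{1/2}-1\big\|_6^2+\int\frac{|\nabla\alpha|^2}{|\alpha|}\le Cm .
\end{equation}

The three classes define a harmonic map of degree one from $M$ to $\R^3/\Z^3$. After a linear change of the target, we obtain $U:M\to T=\R^3/\Gamma$ such that $du^1,du^2,du^3$ are orthonormal in $L^2$. Let $\alpha$ run over the forms $du^i$ and $(du^i+du^j)/\sqrt2$ with $i<j$. By polarization, $q+w\le C\sum_\alpha\big||\alpha|^{1/2}-1\big|$. So \eqref{e:forms} and Lemma \ref{l:point} give \eqref{e:energy}.

Next consider $J=\operatorname{sign}(\det dU)(1-2q)$. It is Lipschitz, because $q=\frac12$ wherever $\det dU=0$, and $|\nabla J|=2|\nabla q|$. Hence $\|J-\fint J\|_1\le C\sqrt m$, and $|\fint J|=1+O(\sqrt m)$. On $\{q<\frac12\}$ we have $|\det dU-J|\le Cq$. Elsewhere $|\det dU-J|\le v^6\le C(q^6+w^6)$. Since $\int\det dU=|T|>0$, the mean of $J$ must be near $+1$. We conclude that
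\[
\|\det dU-1\|_1\le C\sqrt m,\qquad|T|=1+O(\sqrt m).
\]

Finally, let $\xi\ne0$ belong to the dual lattice $\Gamma^*$, and put $e=\exp(2\pi i\,\xi\cdot U)$. Then $\int e\det dU=0$, so $|\fint e|\le\frac12$. The Poincar\'e inequality gives $\frac34\le C\|\nabla e\|_2^2=4\pi^2C|\xi|^2$. Thus $\Gamma^*$ has covolume close to $1$ and no short vectors. By Mahler's compactness theorem, the injectivity radius of $T$ is bounded below. So $U$ is $(p,K,m)$-controlled with $K=K(\kappa,\Lambda)$. As $\operatorname{diam}M\le C$, Theorem \ref{t:dist} completes the proof.
\end{proof}

\section{Estimates in Higher Dimensions}\label{s:high}

Let $(M_i,g_i,x_i)$ be as in Theorem \ref{t:high}. We fix $R\ge1$, allow constants to depend on $R$, and suppress the index $i$. Balls with no indicated center are centered at $x_i$, and $o(1)$ refers to $i\to\infty$.

The bound on $IN$ implies the isoperimetric inequality for bounded sets, and hence Lemma \ref{l:heat} applies. By a covering argument, $cr^n\le|B_r(x)|\le Cr^n$ for $r\le100R$. On such balls the bound on $IN$ gives the Poincar\'e inequality $\fint|f-\fint f|\le Cr\fint|\nabla f|$, and Moser iteration gives the mean value inequality for non-negative subharmonic functions \cite{SC}. Combining these with the Caccioppoli inequality, we have for harmonic $u$
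\begin{equation}\label{e:RH}
\Big(\fint_{B_r(x)}|\nabla u|^2\Big)^{1/2}\le\frac Cr\osc_{B_{2r}(x)}u\le C\fint_{B_{4r}(x)}|\nabla u| .
\end{equation}
The following statement replaces Section \ref{s:int}.

\begin{prop}\label{p:high}
Let $u$ be harmonic on $B_{4R}$, with $\|(|\nabla u|-1)_+\|_{L^2(B_{4R})}=o(1)$. Then $|u(x)-u(y)|\le d(x,y)+o(1)$, uniformly for $x,y\in B_R$.
\end{prop}

\begin{proof}
Let $\beta=\frac{n-2}{n-1}$ and $w=(|\nabla u|^\beta-1)_+$. By \eqref{e:bochner}, $\Delta w\ge-V(1+w)$ weakly. Our assumptions give $\beta p'<\frac{n-2}{n-3}\le2$ and $\int_{B_{4R}}V^p\le C$. Fix a large $A$. Then fix $\rho<\frac1{20}$ so small that
\[
\eta=A^{1/p}\rho^{2-(n-1)/p}
\]
is small. This is where $p>\frac{n-1}2$ is needed. For $x\in B_{2R}$ define
\[
s(x)=\sup\Big\{r\le\rho:\int_{B_r(x)}V^p>Ar\Big\},\qquad e(r)=1+\Big(\fint_{B_r(x)}|\nabla u|^2\Big)^{\beta/2},
\]
with $s(x)=0$ if there is no such radius. For large $i$, uniformly in $x$, we have $e(r)\le3$ for $\rho/8\le r\le10\rho$, and $\fint_{B_\rho(x)}w=o(1)$.

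Let $e^*$ be the supremum of $e$ on $[s(x),\rho]\setminus\{0\}$, which is finite. Subtract from $w$ the Green potential of $\mathbf 1_{B_\rho(x)}V(1+w)$. The difference is subharmonic in $B_\rho(x)$ and is at most $w$. So for $s(x)<r\le\rho/2$, the mean value inequality and the Green's function bound give
\begin{align}
\fint_{B_r(x)}w&\le C\fint_{B_\rho(x)}w+C\int_{B_\rho(x)}(r+d(x,\cdot))^{2-n}V(1+w)\notag\\
&\le o(1)+C\sum_{t=2^{-k}\rho\ge r}t^2\Big(\fint_{B_t(x)}V^p\Big)^{1/p}e(t)\le o(1)+C\eta e^*.\label{e:riesz}
\end{align}
In the second line we used H\"older's inequality and $\beta p'\le2$. Next, interpolate the last term of \eqref{e:RH} between the exponents $\beta$ and $2$, and apply Young's inequality. This gives
\[
e(r)\le\tfrac14e(4r)+C\Big(1+\fint_{B_{4r}(x)}w\Big).
\]
Together with \eqref{e:riesz}, this shows that $e^*\le C+(\frac14+C\eta)e^*$. Hence $e^*\le C$, with $C$ independent of $A$ and $\rho$.

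If $s(x)=0$, letting $r\to0$ in \eqref{e:riesz} gives $|\nabla u|(x)\le1+C\eta+o(1)$. If $s=s(x)>0$, then $\int_{B_s(x)}V^p\ge As$, and \eqref{e:RH} gives $\osc_{B_{5s}(x)}u\le Cs$. By the Vitali covering lemma, $u(\{s>0\})$ has measure at most $C/A$. Arguing as for \eqref{e:noshort}, we obtain
\[
|u(x)-u(y)|\le(1+C\eta+o(1))\,d(x,y)+C/A .
\]
Let $i\to\infty$, then $\rho\to0$, and then $A\to\infty$.
\end{proof}

We obtain the harmonic functions from Theorem \ref{t:excise}, by Lipschitz truncation and harmonic replacement. This use of the cofactor identity follows Friesecke-James-M\"uller \cite{FJM}.

\begin{proof}[Proof of Theorem \ref{t:high}]
Take $E$ and $\Phi$ from Theorem \ref{t:excise}, with $\epsilon=\epsilon_i\to0$. By the isoperimetric inequality, $|M\setminus E|=o(1)$. Translate $\Phi$ so that each component $\Phi^k$ has median zero on $B_{4R}\cap E$. Let $f^k$ be $\Phi^k$ truncated at heights $\pm\epsilon^{-1/2}$ on $E$, and zero elsewhere. Its total variation measure is at most twice the volume measure, plus a measure of total mass $\epsilon^{1/2}$ carried by $\partial E$.

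The maximal function of the latter measure, taken over radii at most $20R$, exceeds $1$ only on a set of volume $o(1)$. By the Poincar\'e inequality and the usual telescoping argument \cite[Section 3]{HK}, each $f^k$ is therefore $C$-Lipschitz on a set $E'\subset B_{4R}\cap E$ with $|B_{4R}\setminus E'|=o(1)$. By the choice of median, $|f^k|\le C$ on $E'$, so $f^k=\Phi^k$ there. Extend $\Phi|_{E'}$ to a $C$-Lipschitz map $F:B_{4R}\to\R^n$.

The forms $\omega^k=(-1)^{k-1}dF^1\wedge\dots\wedge\widehat{dF^k}\wedge\dots\wedge dF^n$ are bounded and weakly closed. Since $dF=d\Phi$ almost everywhere on $E'$, we have $\|\omega^k-*dF^k\|_2=o(1)$. Let $U=(u^k)$ be harmonic on $B_{4R}$, with $F-U\in W_0^{1,2}$. Then
\[
\int|d(F^k-u^k)|^2=\int d(F^k-u^k)\wedge(*dF^k-\omega^k).
\]
So $F-U\to0$ in $W^{1,2}$. Proposition \ref{p:high} now applies to $a\cdot U$ for any sequence of unit vectors $a$. Hence $|U(x)-U(y)|\le d(x,y)+o(1)$ on $B_R$. With the lower volume bound, this upgrades the convergence $F-U\to0$ to uniform convergence on $B_R$. Thus $|F(x)-F(y)|\le d(x,y)+o(1)$ on $B_R$.

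Fix a small $\varepsilon>0$. For $x\in B_R$, the set $X_x=\Phi(B_\varepsilon(x)\cap E')$ lies in $B_{C\varepsilon}(F(x))$ and has volume at least $c\varepsilon^n$. By Lemma \ref{l:seg}, for large $i$ some segment from $X_x$ to $X_y$ misses $\Phi(\partial E)$. Lifting it gives $d(x,y)\le|F(x)-F(y)|+C\varepsilon+o(1)$.

Similarly, suppose $|z-F(x_i)|\le R/2$. All but a volume $o(1)$ of the points of $B_\varepsilon(z)$ are joined to $X_{x_i}$ by segments missing $\Phi(\partial E)$. These points lie in $\Phi(B_R\cap E)$, so one of them lies in $F(B_R\cap E')$. Since $\varepsilon$ and $R$ are arbitrary, the theorem follows.
\end{proof}

\section{Examples}\label{s:ex}

We now prove Theorem \ref{t:sharp}. The first two examples are shallow drawstrings. Their ansatz comes from Lee-Naber-Neumayer \cite{LNN} and Kazaras-Xu \cite{KX1,KX2}; what we add is the accounting of mass and Ricci curvature.

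Write points of $\R^n$ as $x=(y,z)\in\R^{n-1}\times\R$, with $r=|y|$. Let $a$ and $\rho$ be small, and put $L=\log(1/\rho)$. We consider
\[
g=(1+W)^{4/(n-2)}g_0,\qquad g_0=e^{-2\psi/(n-2)}dy^2+e^{2\phi}dz^2 .
\]
Here $\psi$ and $\phi$ have compact support, and $W\ge0$ is the Euclidean Newtonian potential of a compactly supported function $-\Delta W\ge0$. Then $R_g\ge0$ provided that
\begin{equation}\label{e:super}
-\tfrac{4(n-1)}{n-2}\Delta_{g_0}W+R_{g_0}(1+W)\ge0,
\end{equation}
and this is automatic where $g_0$ is Euclidean. Fix an even cutoff function $\chi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Fix another, $\chi_1$, which equals $1$ on $[-2,2]$ and is supported in $[-3,3]$.

\subsection{Dimension three}
Let $\zeta$ be a fixed smooth non-decreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $b(r)$ be $\zeta(\log(1/r)/L)$ minus a multiple of a fixed bump function supported in $1<r<2$, chosen so that $\int_{\R^2}b=0$. The multiple is $O(1/L)$. Let $B(r)$ be the smooth radial solution of $\Delta_yB=b$ which vanishes for $r\ge2$. Set
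\[
\psi=-a\chi(z)b(r),\qquad\phi=\psi-2a\chi''(z)B(r),\qquad\text{so that}\quad\Delta_y(\phi-\psi)=2\psi_{zz}.
\]
Write $\ell=1+|\log(r+\rho)|$. Then $\phi-\psi=O(a/L)$. The functions $\psi,\phi$ and their first two $z$-derivatives are $O(a\ell/L)$, and all derivatives of order $j=1,2$ are $O(aL^{-1}(r+\rho)^{-j})$. A direct computation gives
\begin{align*}
R_{g_0}&=2e^{2\psi}\big(\Delta_y(\psi-\phi)-|\nabla_y\phi|^2\big)+e^{-2\phi}\big(4\psi_{zz}-4\phi_z\psi_z-6\psi_z^2\big),\\
\Delta_{g_0}W&=e^{2\psi}\big(\Delta_yW+\nabla_y\phi\cdot\nabla_yW\big)+e^{-2\phi}\big(W_{zz}-(2\psi_z+\phi_z)W_z\big).
\end{align*}
The terms of $R_{g_0}$ linear in $\psi$ and $\phi$ cancel. Since $\ell\le C(r+\rho)^{-1}$ on the support, $|R_{g_0}|\le C(a/L)^2(r+\rho)^{-2}$.

Define $W$ by
\[
-\Delta W=C_0(a/L)^2\,\frac{\chi_1(r)\chi_1(z)}{r^2+\rho^2}.
\]
The integral of the right side over each horizontal plane is $O(C_0a^2/L)$. Split the Newtonian integral at distance $(r+\rho)/2$ from the point of evaluation, and note that $z$-derivatives may be moved onto $\chi_1$. For $|x|\le10$ this gives
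\[
W+|W_z|+|W_{zz}|\le CC_0a^2\ell/L,\qquad|\nabla^jW|\le CC_0a^2L^{-1}(r+\rho)^{-j}\quad(j=1,2).
\]
Hence $\Delta_{g_0}W=(1+O(a))\Delta W$ on the support of $\psi$ and $\phi$. So \eqref{e:super} holds if $C_0$ is fixed large and $a$ is small. The mass is a constant multiple of $\int(-\Delta W)$. We have shown that $0\le W\le Ca^2$ and
\begin{equation}\label{e:ex3}
m\asymp\frac{a^2}L,\qquad|\Rc_g|\le\frac{Ca}{L(r+\rho)^2}\ \text{ for }|x|\le10,\qquad|\Rc_g|\le\frac{Cm}{|x|^3}\ \text{ for }|x|\ge10 .
\end{equation}

\subsection{Higher dimensions}
For $n\ge4$, assume $\rho^2\le a$ and take $\phi=\psi=-a\chi(z)\chi(2r/\rho)$. The linear part of $R_{g_0}$ is $\frac{2(n-1)}{n-2}\psi_{zz}$, so $|R_{g_0}|\le Ca^2\rho^{-2}$. Define $W$ by $-\Delta W=C_0a^2\rho^{-2}\chi_1(r/\rho)\chi_1(z)$. Then
\[
|\nabla^jW|\le CC_0a^2\rho^{n-3}(r+\rho)^{3-n-j}\qquad(j=0,1,2).
\]
Again $\Delta_{g_0}W=(1+O(a))\Delta W$ on the support of $\psi$, so \eqref{e:super} holds for large $C_0$ and small $a$. Now $0\le W\le Ca^2$ and
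\begin{equation}\label{e:exn}
m\asymp a^2\rho^{n-3},\qquad|\Rc_g|\le\frac{C\rho^{n-3}}{(r+\rho)^{n-1}}\ \text{ for }|x|\le10,\qquad|\Rc_g|\le\frac{Cm}{|x|^n}\ \text{ for }|x|\ge10 .
\end{equation}

\subsection{Distortion}
All of these metrics are uniformly bi-Lipschitz to the Euclidean one. It remains to detect the shortcut along the axis.

\begin{lem}\label{l:four}
If $a$ and $\rho$ are small enough, then $g$ is $ca$-distorted.
\end{lem}

\begin{proof}
Let $h=2\sqrt{n-2}$, and consider the rectangle with vertices $(0,\pm1)$ and $(he_1,\pm1)$. Write $\mathcal E$ for quantities of size $O(a^2+a/L)$. The side on the axis has $g$-length $2-2a+\mathcal E$, since $\phi=-a$ there. The other three sides have their Euclidean lengths up to $\mathcal E$. If $\xi$ is a Euclidean unit vector along a diagonal, then
\[
|d(\xi\cdot x)|_g^2\le\tfrac{n-2}{n-1}e^{2\psi/(n-2)}+\tfrac1{n-1}e^{-2\phi}\le1+\mathcal E
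\]
everywhere. So opposite vertices are at distance at least $\sqrt{h^2+4}+\mathcal E$. The sum of the squared distances across the diagonals therefore exceeds the sum of the squared distances along the sides by at least $8a+\mathcal E\ge4a$. For four points in Euclidean space, this excess is never positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For (1), take $\rho=\sqrt a$ and let $a\to0$. By \eqref{e:ex3}, $\Rc_g\to0$ uniformly and in $L^p$ for every $p>1$, while $a\asymp\sqrt{m\log(1/m)}$. For (2), fix $a$ and let $\rho\to0$. By \eqref{e:ex3} and \eqref{e:exn}, the mass tends to zero, the integral of $|\Rc_g|^{(n-1)/2}$ over $\{|x|\le10\}$ stays bounded, and $|\Rc_g|\le1$ elsewhere. In both cases Lemma \ref{l:four} applies.

For (3), take the two-ended Schwarzschild manifold of mass $m$. Divide it by the free isometry which combines reflection across the horizon with the antipodal map. The quotient is $\R P^3$ minus a point, so $H_2=0$. By scaling, its Sobolev constant does not depend on $m$, and $\int|\Rc|^p=C(p)m^{3-2p}$.

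For (4), consider $ds^2+\varphi(s)^2g_{S^2}$ on $\R^3$. Begin with a smooth concave cap, followed by an interval on which $\varphi=1$. Continue by solving $2\varphi\varphi''=\zeta(s-s_0)(1-\varphi'^2)$. Then
\[
R_g=2\varphi^{-2}\big(1-\varphi'^2-2\varphi\varphi''\big)\ge0,
\]
and the end is exactly Schwarzschild. Lengthening the cylindrical part changes neither the mass nor $\int V^p$. Scaling lengths by $\lambda$ multiplies these quantities by $\lambda$ and $\lambda^{3-2p}$, respectively. Take the cylinder of length $10/\lambda$ and let $\lambda\to0$.
\end{proof}

\end{document}
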